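# The Optimal Value-Query Approximation Ratio for $p$-Mean Welfare under Subadditive Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We allocate $m$ indivisible goods to $n$ agents whose subadditive valuations are accessed by value queries. For every $p\in[-\infty,1]$ we give a deterministic polynomial-time $n$-approximation for weighted $p$-mean welfare. The best previous ratios were about $4(n+1)$ in general and $2n-1$ for egalitarian welfare. The new ratio is exactly optimal: for every $n\ge2$ and $\delta>0$, ratio $n-\delta$ requires exponentially many queries. We also give a randomized $O(\sqrt m\log(m+n))$-approximation for all these objectives, which is optimal in terms of $m$ up to logarithmic factors.

## 1. Introduction

Let $N=[n]$ be the agents and $M$ the $m$ goods. Each valuation $v_i:2^M\to\mathbb R_{\ge0}$ is monotone and subadditive, with $v_i(\emptyset)=0$. A *value query* returns $v_i(S)$. An *allocation* is a partition $A=(A_1,\dots,A_n)$ of $M$, with empty parts allowed. Given positive weights $\eta_i$ summing to one, its $p$-mean welfare is
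$$
\mathrm M_p(A)=\Big(\sum_i\eta_i\,v_i(A_i)^p\Big)^{1/p}.
$$
The limits $p=0$ and $p=-\infty$ are Nash welfare and egalitarian (max-min) welfare.

### Previous results

Barman, Bhaskar, Krishna and Sundaram [1] gave an $8n$-approximation for all $p\le1$. They also showed that ratio $n^{1-\varepsilon}$ requires exponentially many value queries, even for XOS valuations (maxima of additive functions). Chaudhury, Garg and Mehta [2] obtained $4(n+1)/(1-\varepsilon)$, together with fairness guarantees. For egalitarian welfare, Khot and Ponnuswami [3] obtained $2n-1$. For $p=1$, ratio $n$ is trivial.

In terms of $m$, the known value-query ratios are $m-n+1$ for $p\le0$ [1], $O(\sqrt m)$ for unweighted Nash welfare [1, 4], and $O(\sqrt{m/\log m})$ for $p=1$ [5].

Demand queries, which are stronger, allow better ratios. They give a constant for unweighted Nash welfare [6]. Chen, Feng, Hu, Li and Zhang [7] recently used them to obtain $O(\sqrt n)$ for egalitarian and weighted Nash welfare. They also proved an $\Omega(\sqrt{n/\log n})$ lower bound for polynomially many demand queries, on instances with $m=\Theta(n)$.

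### New results

All our algorithms use only value queries.

**Theorem 1.** For every $p\in[-\infty,1]$ and all weights, a deterministic algorithm finds an allocation $B$ with $\mathrm M_p(B)\ge\frac1n\max_A\mathrm M_p(A)$. It makes $O(n^2m+n^4)$ queries and $\mathrm{poly}(n,m)$ arithmetic operations.

As in [1], arithmetic here includes evaluating powers and logarithms. In the bit model the ratio is still exactly $n$ for egalitarian welfare, unweighted Nash welfare, and every fixed integer $p\neq0$. Otherwise it is $n+\varepsilon$, in time polynomial also in $1/\varepsilon$.

**Theorem 2.** For every $p\in[-\infty,1]$ and all weights, a randomized algorithm finds an $O(\sqrt m\log(m+n))$-approximation in expected polynomial time.

For example, when $2n\le m=O(n)$, this improves the value-query ratio for egalitarian and weighted Nash welfare from $\Theta(n)$ to $O(\sqrt n\log n)$. That is within a logarithmic factor of what [7] achieves with demand queries.

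**Theorem 3.** Let $n\ge2$, $0<\varepsilon<1/3$ and $p\in[-\infty,1]$, with equal weights. There is a distribution over XOS instances with $m$ goods on which any randomized algorithm making $T$ value queries finds a $(1-3\varepsilon)n$-approximation with probability at most
$$(T+2n)\exp\!\big(-\varepsilon^3m/(3n^2)\big).$$

Taking $\varepsilon=\delta/(3n)$ shows that the ratio in Theorem 1 cannot be lowered to $n-\delta$. Taking $n\approx\sqrt m/\log m$ shows that Theorem 2 is optimal up to logarithmic factors. Theorem 3 uses the known hidden-partition construction [1, 8, 9] with sharper parameters. Our main contributions are the two algorithms.

## 2. Separable objectives

For arbitrary nondecreasing functions $\varphi_i$, our algorithms find an allocation $B$ such that
$$
\sum_i\varphi_i\big(\alpha\,v_i(B_i)\big)\ \ge\ \mathrm{OPT}:=\max_A\sum_i\varphi_i\big(v_i(A_i)\big).\tag{1}
$$
In Section 3, $\alpha=n$ and the $\varphi_i$ may take values in any totally ordered abelian group. In Section 4, $\alpha=O(\sqrt m\log(m+n))$ and the $\varphi_i$ are integer-valued and computable in polynomial time.

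Since $p$-means are homogeneous, (1) gives an $\alpha$-approximation under the following choices.

* For $p>0$, take $\varphi_i(x)=\eta_ix^p$.
* For $p=0$ take $\eta_i\log x$, and for finite $p<0$ take $-\eta_ix^p$. To handle zeros, work in the lexicographically ordered group $\mathbb Z\times\mathbb R$. Give these values first coordinate $0$, and put $\varphi_i(0)=(-1,0)$. For unweighted Nash welfare one can multiply values instead of adding logarithms.
* For $p=-\infty$, use formal integer combinations of symbols $e_x$, $x\ge0$. A nonzero combination is positive if the coefficient of its smallest occurring index is positive. Put $\varphi_i(x)=-e_x$. Comparing sums is then leximin comparison.

**Finite precision.** Suppose values, weights and any finite $p$ are $b$-bit rationals. Round each positive argument of $\varphi_i$ down to a power of $1+\varepsilon$, so that only polynomially many arguments occur. If $p\le-\varepsilon^{-1}\ln(1/\min_i\eta_i)$, the $p$-mean is within a factor $e^\varepsilon$ of the minimum, and we use $\varphi_i((1+\varepsilon)^j)=-(n+1)^{-j}$. Otherwise, tabulate the functions above to $\mathrm{poly}(n,m,b,1/\varepsilon)$ bits. In both cases, replace $-\infty$ by a sufficiently negative number and clear denominators. This gives nondecreasing integer-valued functions of polynomial bit length, at the loss of a factor $1+O(\varepsilon)$.

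## 3. The $n$-approximation

We prove a statement about arbitrary monotone set functions.

**Theorem 4.** Let $w_1,\dots,w_n$ be monotone functions from $2^M$ to a totally ordered abelian group. Define
$$
f_i(S)=\min_{(S_1,\dots,S_n)}\ \max_j\,w_i(S_j),
$$
where the minimum is over partitions of $S$ into $n$ possibly empty parts. With $O(n^2m+n^4)$ evaluations and $O(n^3m+n^5)$ additions, subtractions and comparisons, one can find an allocation $B$ such that
$$
\sum_iw_i(B_i)\ge\sum_if_i(A_i)\qquad\text{for every allocation }A.
$$

To deduce Theorem 1, put $w_i(S)=\varphi_i(n\,v_i(S))$. By subadditivity, every partition of $S$ into $n$ parts has a part of value at least $v_i(S)/n$. Hence $f_i(S)\ge\varphi_i(v_i(S))$, and (1) holds with $\alpha=n$.

The algorithm builds on envy-cycle elimination [10], the cycles of most envious agents used in [11], and the price updates of the Hungarian method. The main new ingredient is a cap on each agent's bids, given by a bottleneck assignment problem. The caps are low enough that a cycle always exists, and high enough that the final prices certify the bound.

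### State and invariants

We maintain $n$ *piles* $C_1,\dots,C_n$ and a pool $R$ of unplaced goods. Each agent owns exactly one pile. Goods are placed on top of piles and never removed, but ownership may change.

When a good $g$ is placed, it receives a permanent *label* $a_i(g)$ for each agent $i$. Let $a_{ij}$ be $i$'s label of the top good of pile $j$, or $w_i(\emptyset)$ if the pile is empty. We also maintain utilities $y_i$ and pile prices $q_j$. The invariants, for all $i$ and $j$, are:

* **(I1)** $a_{ij}\le w_i(C_j)$.
* **(I2)** $q_j\ge0$ and $a_{ij}\le y_i+q_j$, with equality if $i$ owns pile $j$.
* **(I3)** $w_i(\emptyset)\le y_i$, and $a_i(g)\le y_i$ for every placed good $g$ that is not on top of its pile.

Call $(i,j)$ *tight* if $a_{ij}=y_i+q_j$. Initially the piles are empty, $R=M$, $q_j=0$ and $y_i=w_i(\emptyset)$. While $R\ne\emptyset$, we perform the following round.

### One round

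**Step 1: lower prices.** Draw an arc $j\to j'$ if the owner of pile $j$ is tight with pile $j'$. Let $U$ be the set of piles not reachable from a pile of price zero.

If $U\neq\emptyset$, decrease all prices in $U$ and increase the utilities of their owners, all by the same amount. Use the largest amount that preserves (I2). Then either a price in $U$ becomes zero, or the owner of a pile outside $U$ becomes tight with a pile in $U$. Reachable piles stay reachable, so $U$ is empty after at most $n$ repetitions. Utilities only increase, so all invariants persist.

Let $Z$ be the set of piles of price zero. Fix a spanning forest of the digraph, directed away from its roots, whose root set is $Z$. Let $\rho(i)\in Z$ be the root of the tree containing $i$'s pile.

**Step 2: define bids.** Agent $i$'s *cap* is
$$
c_i=\min_{\sigma:R\to Z\text{ injective}}\ \max_{g\in R}\ w_i(C_{\sigma(g)}\cup\{g\}),
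$$
with $c_i=+\infty$ if $|R|>|Z|$. For $j\in Z$ and $g\in R$, her *bid* is
$$
b_i(j,g)=\max\big\{a_{ij},\ \min\{c_i,\ w_i(C_j\cup\{g\})\}\big\}.
$$
A *champion* of $(j,g)$ is an agent maximizing the *surplus* $b_i(j,g)-y_i$. Since $q_j=0$, (I2) shows that the owner of pile $j$ has nonnegative surplus, and that
$$
b_i(j,g)-y_i\le\max\{0,\ c_i-y_i\}\qquad\text{for all }i.\tag{2}
$$

**Step 3: find a cycle,** using the following lemma.

**Lemma 5.** For some $r\ge1$ there are distinct piles $j_1,\dots,j_r\in Z$, distinct goods $g_1,\dots,g_r\in R$, and champions $k_t$ of $(j_t,g_t)$ such that $\rho(k_t)=j_{t+1}$ for all $t$, where $j_{r+1}=j_1$.

*Proof.* Choose $i$ maximizing $c_i-y_i$, or any $i$ if the caps are infinite. If $c_i\le y_i$, then by (2) the owner of any $j\in Z$ is a champion of $(j,g)$ for any $g\in R$. This gives a cycle with $r=1$.

Otherwise, list $R=\{g_1,\dots,g_h\}$ and start at $j_1=\rho(i)$. For $t=1,\dots,h$, choose a champion $k_t$ of $(j_t,g_t)$ and set $j_{t+1}=\rho(k_t)$. If a pile repeats, stop: the first repetition gives a cycle.

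If no pile repeats, then $g_t\mapsto j_t$ is an injection from $R$ to $Z$. By the definition of $c_i$, some $t$ satisfies $w_i(C_{j_t}\cup\{g_t\})\ge c_i$. Agent $i$'s surplus for $(j_t,g_t)$ is therefore at least $c_i-y_i>0$. By (2) and the choice of $i$, she is a champion of this pair. Replacing $k_t$ by $i$ closes the cycle $j_1,\dots,j_t$. ∎

**Step 4: place goods and reassign piles.** For every $t$, put $g_t$ on pile $j_t$ and set
$$
a_i(g_t)=b_i(j_t,g_t)\quad(i\in N),\qquad q_{j_t}=b_{k_t}(j_t,g_t)-y_{k_t}.
$$
Give pile $j_t$ to $k_t$. On the tree path from $j_{t+1}$ to $k_t$'s former pile, move each owner other than $k_t$ one step forward.

These paths lie in distinct trees, and each vacates its root, so ownership remains a bijection. Only roots received goods, so the moves along paths use pairs that are still tight. The new prices are nonnegative, make $(k_t,j_t)$ tight, and satisfy (I2) because $k_t$ is a champion. Invariant (I1) follows from monotonicity and the definition of the bids. A good that has just been covered was on top of a pile of price zero, so its labels satisfy (I3).

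When $R$ is empty, each agent $i$ receives her pile as $B_i$.

### Analysis

**Lemma 6.** At termination, if $f_i(S)>w_i(\emptyset)$, then some $g\in S$ has $a_i(g)\ge f_i(S)$.

*Proof.* Put $z=f_i(S)$, and suppose $a_i(g)<z$ for every $g\in S$. We show by induction over rounds that
$$
w_i(S\cap C_j)<z\qquad\text{for all }j.\tag{3}
$$
This holds initially. Suppose it holds at the start of a round.

We claim that $c_i\ge z$ in this round. Take any injection $\sigma:R\to Z$ and add each $g\in R$ to pile $\sigma(g)$. This partitions $M$ into $n$ parts, so some part meets $S$ in a set of $w_i$-value at least $z$. By (3), that part is an enlarged pile. Hence $w_i(C_{\sigma(g)}\cup\{g\})\ge z$ for some $g\in R$, which proves the claim.

Now suppose the round places $g$ on pile $j$. If $g\notin S$, then $S\cap C_j$ does not change. If $g\in S$, then
$$\min\{c_i,\ w_i(C_j\cup\{g\})\}\le a_i(g)<z.$$
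Since $c_i\ge z$, we get $w_i(C_j\cup\{g\})<z$. Thus (3) persists.

At termination the piles partition $M$, so (3) contradicts the definition of $f_i(S)$. ∎

*Proof of Theorem 4.* Let $q(S)$ be the total price of the piles whose top good lies in $S$. Lemma 6, (I2) and (I3) give $f_i(S)\le y_i+q(S)$ for all $i$ and $S$. For any allocation $A$, therefore,
$$
\sum_if_i(A_i)\le\sum_iy_i+\sum_jq_j=\sum_ia_{i,j(i)}\le\sum_iw_i(B_i),
$$
where $j(i)$ is the pile owned by $i$.

Each round places at least one good, so there are at most $m$ rounds. Apart from computing caps, a round needs $O(n^2)$ evaluations and $O(n^3)$ operations, since bids are needed only along the walk in Lemma 5. Caps are finite only when $|R|\le n$, hence in at most $n$ rounds. Each cap is a bottleneck assignment problem, solvable with $O(n^2)$ evaluations and $O(n^3)$ operations. ∎

The numbers involved stay small. Every label is a value of some $w_i$. The price of a reachable pile and its owner's utility are alternating sums of at most $2n$ labels along a tight path. During Step 1, the total decrease so far is the old price minus the new price of a pile that has just become reachable. So every number computed is a signed sum of $O(n)$ function values. Together with Section 2, this proves the bit-model claims after Theorem 1.

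## 4. The $O(\sqrt m\log(m+n))$-approximation

We prove (1) for integer-valued $\varphi_i$, with parameters
$$
\lambda=\lceil\log_2 (4(m+n))\rceil,\qquad d=8\lambda,\qquad\beta=64\lambda^2,\qquad s=\lceil\sqrt{\beta m}\,\rceil,\qquad\alpha=3s.
$$

We start from an optimal assignment of single goods. An agent may instead ask for a set of goods, paying to free them along alternating paths. Such path formulations were used for max-min allocation in [12]. We choose these requests by a linear program, round it with logarithmic congestion, and then remove the congestion.

### 4.1 Matchings and linkages

Add $n$ worthless dummy goods, obtaining a set $V$ of $m+n$ goods. Give the edge between agent $i$ and good $g$ weight $w_{ig}=\varphi_i(\alpha v_i(\{g\}))$. A matching is *full* if it covers $N$. Let $\mu$ be a maximum-weight full matching, and call the goods it does not cover *free*.

By duality, there are numbers $y_i$ and $q_g\ge0$, with $q_g=0$ on free goods, such that $c_{ig}:=y_i+q_g-w_{ig}$ is nonnegative and vanishes on $\mu$. Every full matching $\nu$ satisfies
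$$
w(\mu)-w(\nu)=\sum_ic_{i,\nu(i)}+\sum_{g\notin\nu(N)}q_g.\tag{4}
$$

Form a digraph on $V$ with an arc $\mu(i)\to g$ of cost $c_{ig}$ for each $i$ and each $g\ne\mu(i)$. A *linkage* $Q$ is a family of vertex-disjoint paths ending at free goods; one-vertex paths are allowed. Let $P(Q)$ be its set of starting vertices, called *sources*, and $V(Q)$ its vertex set. Define $\mathrm{cost}(Q)$ as its total arc cost plus $\sum_{g\in P(Q)}q_g$.

**Lemma 7.**

(a) If a full matching $\nu$ avoids $X\subseteq V$, then the arcs $\mu(i)\to\nu(i)$ contain a linkage with source set $X$ and cost at most $w(\mu)-w(\nu)$.

(b) For every linkage $Q$, there is a full matching that avoids $P(Q)$ and has weight $w(\mu)-\mathrm{cost}(Q)$. In particular, linkage costs are integers.

*Proof.* In (a), the arcs have in-degree and out-degree at most one at every good, and none enters $X$. Following them from $X$ gives disjoint paths, which can end only at free goods. The cost bound follows from (4). For (b), reassign $i$ to $g$ for every arc $\mu(i)\to g$ of $Q$, and apply (4). ∎

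**Lemma 8.** Let $\nu$ match exactly the agents in $N\setminus D$, and let $\nu'$ be full. One can find a matching $\hat\nu$ of $N\setminus D$ and a full matching $\hat\nu'$ such that:

* $w(\hat\nu)+w(\hat\nu')=w(\nu)+w(\nu')$;
* $\hat\nu$ uses only goods used by $\nu'$;
* $\hat\nu'$ uses the goods of $\nu$ and $|D|$ further goods.

*Proof.* In $\nu\cup\nu'$, each agent of $D$ starts an alternating path. The path enters agents through $\nu$-edges, and $\nu'$ is full, so it ends at a good used only by $\nu'$. These paths are disjoint, and $\nu'$ uses all their goods. Let $\hat\nu$ agree with $\nu$ on these paths and with $\nu'$ elsewhere. Let $\hat\nu'$ make the opposite choice. ∎

### 4.2 A linear program

A linkage $Q$ is a *configuration* for agent $i$ if $v_i(\{g\})\le v_i(P(Q))/\beta$ for all $g\in P(Q)$. Its *reward* is
$$
r_{iQ}=\varphi_i\big(\alpha\,v_i(P(Q))/\beta\big)-\mathrm{cost}(Q).
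$$
Consider the following program in nonnegative variables, with one variable $z_{iQ}$ for each configuration $Q$ of $i$:
$$
\begin{aligned}
\max\quad&\sum_{i,g}w_{ig}x_{ig}+\sum_{i,Q}r_{iQ}z_{iQ}\\
\text{s.t.}\quad&\sum_gx_{ig}+\sum_Qz_{iQ}=1&&(i\in N),\\
&\sum_ix_{ig}\le1,\qquad\sum_{i}\sum_{Q:\,g\in V(Q)}z_{iQ}\le1&&(g\in V).
\end{aligned}
$$
The two capacity constraints on a good are deliberately separate. Lemma 8 will reconcile them.

**Lemma 9.** A feasible solution of value greater than $\mathrm{OPT}-1$ can be found in polynomial time.

*Proof.* The dual minimizes $\sum_iu_i+\xi(V)+\pi(V)$ subject to $\xi,\pi\ge0$ and
$$
u_i+\xi_g\ge w_{ig},\qquad u_i+\pi(V(Q))\ge r_{iQ}.
$$

*A partial separation test.* Check nonnegativity and the first family of constraints explicitly. Define the *length* of a linkage as $\mathrm{cost}(Q)+\pi(V(Q))$. For each agent $i$ and each singleton value $\theta$ of $v_i$, start with $G=\{g\in M:v_i(\{g\})\le\theta\}$ and repeat the following as long as possible:

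1. By minimum-cost flow, find a shortest linkage $Q$ with exactly $s$ sources, all in $G$.
2. If $Q$ is a configuration for $i$, check its dual constraint.
3. Delete $P(Q)$ from $G$, leaving the digraph unchanged.

*Every point that passes has dual objective at least $\mathrm{OPT}$.* Let $A$ attain $\mathrm{OPT}$, and put $t_i=v_i(A_i)/\alpha$. Let $D$ be the set of agents with $t_i>0$ and $v_i(\{g\})<t_i$ for all $g\in A_i$. Subadditivity gives $|A_i|>\alpha$ for $i\in D$, so $|D|\le m/\alpha\le s$.

Match each $i\notin D$ to a good of $A_i$ worth at least $t_i$, or to a private dummy if $t_i=0$. This matching $\nu$ has $w(\nu)\ge\sum_{i\notin D}\varphi_i(v_i(A_i))$. Apply Lemma 8 to $\nu$ and $\mu$. For $i\in D$, let $A_i'$ be the goods of $A_i$ not used by $\hat\nu'$. Then $|A_i\setminus A'_i|\le s$. Lemma 7(a) gives mutually disjoint linkages $Q_i^*$, $i\in D$, with source sets $A_i'$ and
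$$
\sum_{i\in D}\mathrm{cost}(Q_i^*)\le w(\mu)-w(\hat\nu')=w(\hat\nu)-w(\nu).\tag{5}
$$

Fix $i\in D$ and consider the test with $\theta=\max_{g\in A_i}v_i(\{g\})<t_i$. While at least $s$ goods of $A'_i$ remain in $G$, the next linkage exists and is no longer than $Q_i^*$. At most $m/s$ linkages are extracted during this period. Their sources cover all but at most $2s$ goods of $A_i$, so together they are worth at least $3st_i-2st_i=st_i$.

Hence one of these linkages, $Q$, has $v_i(P(Q))\ge s^2t_i/m\ge\beta t_i$. It is a configuration, and its constraint gives
$$
u_i\ge\varphi_i(v_i(A_i))-\mathrm{cost}(Q_i^*)-\pi(V(Q_i^*)).
$$
Sum over $i\in D$ and add the constraints for the edges of $\hat\nu$. By disjointness of the $Q_i^*$ and (5), the dual objective is at least $\sum_{i\in D}\varphi_i(v_i(A_i))+w(\nu)\ge\mathrm{OPT}$.

*Solving the program.* For an integer $\tau$, run the ellipsoid method with this test and the additional constraint that the dual objective is at most $\tau$. There are two outcomes.

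* Some point passes. We *accept* $\tau$, and know that $\tau\ge\mathrm{OPT}$.
* Polynomially many generated constraints, together with the explicit ones, are infeasible. We *reject* $\tau$. By duality, the primal restricted to the $x$-variables and the generated configurations has value greater than $\tau$.

The value $w(\mu)-1$ is rejected, because the explicit constraints force dual objective at least $w(\mu)$. The value $\sum_i\varphi_i(\alpha v_i(M))$ bounds the primal from above, so it is accepted. Binary search finds an accepted $\tau$ with $\tau-1$ rejected. Solve the restricted primal obtained for $\tau-1$. ∎

### 4.3 Rounding without losing reward

A *plan* gives each agent either a good or one of her configurations, with the single goods distinct. Its reward is the corresponding LP objective. The *load* of $g$ is the number of agents whose configuration $Q$ has $g\in V(Q)$. The next lemma uses cost-preserving halving, in the spirit of [13].

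**Lemma 10.** A plan with reward at least $\mathrm{OPT}$ and all loads at most $d$ can be found in expected polynomial time.

*Proof.* Regard each configuration as a vertex private to its agent. Plans are then bipartite matchings covering $N$. So the solution from Lemma 9 is a convex combination of polynomially many plans, say $J$.

Let $K$ be the least power of two with $K\ge Jn$. Round the coefficients down to multiples of $1/K$, and move the remaining mass to the plan of highest reward. We obtain a list of $K$ plans with average reward greater than $\mathrm{OPT}-1$. The average load of every good is at most $1+Jn/K\le2$.

Suppose we have $K\ge2$ plans with all average loads at most $L$. Pair them up. In each pair, independently swap each component of the symmetric difference with probability $1/2$. The first and second members of the pairs form two lists of $K/2$ plans. Their combined reward is unchanged, so one list has at least the previous average reward.

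A configuration vertex can occur in a component only as an end of an alternating path. Both plans cover all agents, so the two end edges of such a path come from different plans. One swap therefore changes a plan's load at $g$ by at most one, and at most $KL$ components affect $g$.

By Hoeffding's inequality, the total loads of the two lists at $g$ differ by more than $\sqrt{2\lambda KL}$ with probability at most $2e^{-\lambda}\le1/(2|V|)$. Resample until this happens at no good, and keep the list of higher reward. Its average loads are at most
$$
L+\sqrt{2\lambda L/K}\le\Big(\sqrt L+\sqrt{\lambda/(2K)}\Big)^2.
$$

Repeat until one plan remains. Its loads are at most
$$
\Big(\sqrt2+\sqrt{\lambda/2}\sum_{j\ge1}2^{-j/2}\Big)^2\le\big(2.71\sqrt\lambda\big)^2<d.
$$
Its reward is an integer greater than $\mathrm{OPT}-1$. ∎

### 4.4 Removing congestion

Fix this plan. From now on, let $D$ be its set of agents with configurations $Q_i$, and let $\nu$ be its matching of $N\setminus D$. Put $P_i=P(Q_i)$ and $\kappa=\sum_{i\in D}\mathrm{cost}(Q_i)$. For each $i\in D$ and $g\in P_i$, place a *token* $(i,g)$ on $g$.

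The next lemma is a version of the reduction of gammoids to partition matroids [14, 15]. We give a direct proof.

**Lemma 11.** In polynomial time, $V$ can be partitioned into groups, each carrying at most $2d$ tokens, with the following property. If $X$ consists of token-carrying goods, at most one from each group, then some full matching avoids $X$ and has weight at least $w(\mu)-\kappa$.

*Proof.* Define a fractional matching as follows. For an agent $a$ and $g\ne\mu(a)$, give edge $(a,g)$ mass $1/d$ for each $Q_i$ using the arc $\mu(a)\to g$. Give $(a,\mu(a))$ mass $1-\mathrm{load}(\mu(a))/d$. Every agent has total mass one. A good carrying $k$ tokens has total mass at most $1-k/d$.

Cancel cycles, preserving all vertex totals, until the support is a forest. An agent of degree one now forms an isolated edge with a good carrying no tokens. Match these pairs and make their goods singleton groups.

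Root every remaining tree at a good. For each agent with one child, select both her edges. For each agent with several children, select the edges to two of her children. The remaining groups are the sets of goods in the components of the selected edges, including isolated goods.

To count tokens, first use only the edges of agents with one child. A resulting component with $h$ goods has $h-1$ agents, and all their mass lies on those goods. If it carries $k$ tokens, then $h-1\le h-k/d$, so $k\le d$. Every other agent joins two such components through their topmost goods. A topmost good has at most one parent, so each component takes part in at most one join. Thus every group carries at most $2d$ tokens.

Given $X$, root each selected component at its good in $X$, or at any good if it has none. Every agent has degree two, so we can match her to her unique child. This gives a full matching that avoids $X$.

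Lemma 7(a) now gives a linkage with source set $X$ that uses only arcs of the $Q_i$. Its sources are also sources of the $Q_i$, and all cost terms are nonnegative. Its cost is therefore at most $\kappa$. Apply Lemma 7(b). ∎

Give each group $2d$ slots and put its tokens in distinct slots. Choose one slot uniformly in each group, independently across groups. Let $X_i$ be the set of goods $g$ whose token $(i,g)$ is chosen. The sets $X_i$ are disjoint, and their union $X$ has at most one good per group.

We need an elementary concentration bound for subadditive functions. See [16] for related, sharper bounds.

**Lemma 12.** For each $i\in D$, $\ \Pr[v_i(X_i)<v_i(P_i)/\beta]\le2^{-\lambda}$.

*Proof.* Put $t=v_i(P_i)/\beta$, and assume $t>0$. For a set $\mathcal G$ of groups, let $Y(\mathcal G)$ be the value to $i$ of the part of $X_i$ in those groups. Then $Y$ is monotone and subadditive. It is at most $t$ on a single group, because $Q_i$ is a configuration.

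Cyclically shifting all chosen slots at once gives $2d$ sets that cover $P_i$, each distributed as $X_i$. Hence
$$\mathbb E\,v_i(X_i)\ge\beta t/(2d)=4\lambda t.$$

Call $\mathcal G$ *weak* if $\Pr[Y(\mathcal G)\ge t]\le1/2$. We claim that a weak $\mathcal G$ has $\mathbb E\,Y(\mathcal G)\le3t$. Reveal its groups in order, ending a segment whenever the segment's value reaches $t$. By independence and monotonicity, each further segment is completed with conditional probability at most $1/2$. The expected number of complete segments is thus at most one. Each is worth at most $2t$, and the final incomplete segment is worth less than $t$. This proves the claim.

Now scan all groups deterministically, ending a block as soon as it ceases to be weak. A complete block is a weak set plus one group, so its expected value is at most $4t$. If there are $h$ complete blocks, then $4\lambda t\le4th+3t$, so $h\ge\lambda$. These blocks independently reach value $t$ with probability greater than $1/2$ each. ∎

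*Proof of Theorem 2.* With probability at least $1-n2^{-\lambda}\ge3/4$, we have $v_i(X_i)\ge v_i(P_i)/\beta$ for all $i\in D$. Resample until this holds.

Compute a maximum-weight full matching $\nu'$ avoiding $X$. By Lemma 11, $w(\nu')\ge w(\mu)-\kappa$. Apply Lemma 8 to $\nu$ and $\nu'$. The resulting matching $\hat\nu$ of $N\setminus D$ avoids $X$. Since $w(\hat\nu')\le w(\mu)$, it satisfies $w(\hat\nu)\ge w(\nu)-\kappa$.

Give $X_i$ to each $i\in D$ and $\hat\nu(i)$ to every other agent. Discard the dummies and distribute the leftover goods arbitrarily. Then
$$
\sum_i\varphi_i(\alpha v_i(B_i))\ \ge\ \sum_{i\in D}\varphi_i\big(\alpha v_i(P_i)/\beta\big)+w(\nu)-\kappa.
$$
The right side is the reward of the plan, which is at least $\mathrm{OPT}$. This proves (1), and Section 2 gives the theorem. ∎

## 5. The lower bound

*Proof of Theorem 3.* Assign each good independently and uniformly to one of $n$ hidden sets $H_1,\dots,H_n$. Put $u(\emptyset)=0$ and
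$$
u(S)=\frac{1+\varepsilon}{n}\max\Big\{|S|,\frac{\varepsilon m}{n}\Big\}\quad(S\ne\emptyset),\qquad v_i(S)=\max\{u(S),\,|S\cap H_i|\}.
$$
A function that is constant on nonempty sets is a maximum of additive functions supported on single goods. So each $v_i$ is XOS.

Let $\gamma=\exp(-\varepsilon^3m/(3n^2))$. For any fixed $i$ and $S$, Chernoff bounds give
$$
\Pr[v_i(S)\ne u(S)]\le\gamma,\qquad\Pr\big[|H_i|<(1-\varepsilon)m/n\big]\le\gamma.
$$

Fix the algorithm's random bits and answer all its queries according to $u$. This determines at most $T$ queries and an output $B$, independently of the hidden sets. With probability at least $1-(T+2n)\gamma$, all these answers are correct for the $v_i$, and every agent has $v_i(B_i)=u(B_i)$ and $|H_i|\ge(1-\varepsilon)m/n$.

In that event the algorithm outputs $B$, and
$$
\mathrm M_p(B)\le\frac1n\sum_iu(B_i)\le(1+\varepsilon)^2\frac m{n^2},\qquad\mathrm M_p(H)\ge(1-\varepsilon)\frac mn.
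$$
The ratio is at least $n(1-\varepsilon)/(1+\varepsilon)^2>(1-3\varepsilon)n$. Averaging over the random bits completes the proof. ∎

**Corollary 13.** Fix $p\in[-\infty,1]\setminus\{0\}$. For all $m\ge2n$, the best ratio achievable with polynomially many value queries is $\min\{n,\sqrt m\}$, up to factors logarithmic in $m$.

*Proof.* Theorems 1 and 2 give the upper bound. For the lower bound, let $k=\min\{n,\lfloor\sqrt m/\log m\rfloor\}$; we may assume $k\ge2$. Apply Theorem 3 with $k$ agents, $m-n$ goods and $\varepsilon=1/6$. The probability of achieving ratio $k/2$ is at most $(T+2k)e^{-\Omega(\log^2m)}$.

Add $n$ goods that are worthless to these agents, and $n-k$ further agents. If $p>0$, the new agents have zero valuations, which leaves the ratio unchanged. If $p<0$, each new agent values only one private new good. As this value tends to infinity, the ratio tends to that of the original instance. ∎
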